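\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}
\newtheorem{stat}{Statement}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\begin{center}{\large\bf Partial hyperbolicity and the power law for the shadowing time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We determine how long a random pseudotrajectory of a transitive partially hyperbolic diffeomorphism with one-dimensional, mostly expanding center can be shadowed by a true trajectory. For errors of size $d$ and accuracy $\ep$ this time is $(\ep/d)^{\kappa+o(1)}$, where $\kappa$ is given by a variational formula in terms of entropy and Lyapunov exponents. This establishes, for open sets of diffeomorphisms, the power law predicted by Sauer, Grebogi and Yorke. Every positive exponent occurs, so the higher-dimensional analogue of the Hammel--Yorke--Grebogi conjecture fails robustly.

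\section{Introduction}

A computed orbit is only a pseudotrajectory, and shadowing theory asks whether a true trajectory stays close to it. Near a hyperbolic set the answer is positive for all time, see \cite{Pil}. For partially hyperbolic diffeomorphisms, Kryzhevich and Tikhomirov \cite{KT} and Hu, Zhou and Zhu \cite{HZZ} proved that all errors can be removed except jumps in the central direction. In general these jumps cannot be removed \cite{BDT}, \cite{YY}, \cite{AD}. For simulations the relevant question is therefore how long a typical pseudotrajectory can be shadowed.

There are two well known predictions. Hammel, Yorke and Grebogi \cite{HYG} conjectured that for typical chaotic dissipative maps of the plane, errors of size $d$ allow shadowing with accuracy $d^{1/2}$ during time $d^{-1/2}$. In higher dimension, fluctuations of a finite-time Lyapunov exponent around zero give a different obstruction \cite{DGSY}. Sauer, Grebogi and Yorke \cite{SGY} modelled these fluctuations by a Brownian motion with drift $m$ and variance $\sigma^2$. They predicted a shadowing time of order $d^{-2|m|/\sigma^2}$.

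The closest rigorous result is due to Tikhomirov \cite{T2}, see also \cite{MT}. He found the sharp exponent for a linear skew product over a Bernoulli shift by a reduction to the ruin problem. He noted that this indicates the failure of the conjecture of \cite{HYG} in higher dimension. Shadowing of \emph{all} pseudotrajectories of polynomial length was studied in \cite{T1}. As far as we know, the exponent for typical pseudotrajectories has not been determined for any open set of non-hyperbolic diffeomorphisms.

In this article we prove the power law and compute its exponent for all transitive diffeomorphisms with one-dimensional, mostly expanding center. We assume neither genericity nor dynamical coherence. The exponent is the least ratio of escape rate to central contraction rate among the invariant measures whose center is contracting.

\section{Definitions and the main results}

Let $M$ be a closed connected Riemannian manifold with distance $\dist$ and normalized volume $\vol$. We also write $\vol$ for the induced volume on submanifolds.

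\begin{defin}
A diffeomorphism $f$ is \emph{partially hyperbolic with one-dimensional center} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles with $\dim E^c=1$, a Riemannian norm and $\lam\in(0,1)$ such that
\begin{equation}\label{ph}
\|Df|_{E^s(x)}\|\le\lam\min(1,a(x)),\qquad
\|(Df|_{E^u(x)})^{-1}\|\le\lam\min(1,a(x)^{-1}),
\end{equation}
where $a(x)=\|Df|_{E^c(x)}\|$.
\end{defin}

By \cite{Gour} this is equivalent to the usual definition, which uses an iterate of $f$. Below $f$ is always such a diffeomorphism, of class $C^2$. For an invariant probability measure $\mu$ let $h(\mu)$ be its entropy, and put
$$
\lam^c(\mu)=\int\log a\,d\mu,\qquad \lam^u(\mu)=\int\log|\det Df|_{E^u}|\,d\mu .
$$
The measure $\mu$ is a \emph{Gibbs $u$-state} if its conditional measures on strong unstable leaves are absolutely continuous.

\begin{defin}[\cite{AV}, following \cite{ABV}]
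The diffeomorphism $f$ is \emph{mostly expanding} if $\lam^c(\mu)>0$ for every Gibbs $u$-state $\mu$.
\end{defin}

This property is $C^2$-open \cite{AV}. It allows other invariant measures to have a contracting center. Define
\begin{equation}\label{kappa}
\kappa(f)=\inf\left\{\frac{\lam^u(\mu)-h(\mu)}{|\lam^c(\mu)|}:\ \mu\mbox{ is ergodic and }\lam^c(\mu)<0\right\},
\end{equation}
with $\kappa(f)=\infty$ if there is no such measure.

Fix a constant $K$, as large as desired.

\begin{defin}
A \emph{noise of level $d$} is a sequence $g_0,g_1,\dots$ of independent, identically distributed random $C^2$ diffeomorphisms such that
\begin{itemize}
\item[\textbf{N1}] the $C^1$ distance between $g_k$ and $f$ is at most $d$, and the $C^2$ norm of $g_k$ is at most $K$;
\item[\textbf{N2}] for every $x\in M$ the law of $g_k(x)$ has density at most $Kd^{-\dim M}$.
\end{itemize}
The corresponding \emph{random $d$-pseudotrajectory} is $x_{k+1}=g_k(x_k)$, where $x_0$ has law $\vol$ and is independent of the noise.
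\end{defin}

On a torus one can add to $f$ a random vector, uniformly distributed in a ball of radius of order $d$. On any manifold one can compose $f$ with the flow, for a time of order $d$, of a combination of vector fields spanning $TM$, with coefficients uniformly distributed in a cube.

\begin{defin}
A sequence $x_0,\dots,x_n$ is \emph{$\ep$-shadowed} if there is $y\in M$ with $\dist(f^k(y),x_k)\le\ep$ for $0\le k\le n$. The \emph{shadowing time} $T(d,\ep)$ of a random $d$-pseudotrajectory is the supremum of such $n$.
\end{defin}

\begin{thm}\label{thm1}
Let $f$ be transitive and mostly expanding. Then $\kappa(f)>0$, and there is $\ep_0>0$ such that
$$
\frac{\log T(d,\ep)}{\log(\ep/d)}\longrightarrow\kappa(f)\quad\mbox{in probability}
$$
as $\ep/d\to\infty$ with $\ep\le\ep_0$. The convergence is uniform over all noises satisfying \textbf{N1} and \textbf{N2}.
\end{thm}

In particular, for a fixed small accuracy the shadowing time is $d^{-\kappa+o(1)}$. For accuracy $d^{1/2}$ it is $d^{-\kappa/2+o(1)}$.

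In the conservative case the opposite sign of the central exponent is covered too.

\begin{cor}\label{cor1}
Let $f$ be transitive and let $f^{-1}$ be mostly expanding. If $f$ and the maps $g_k$ preserve $\vol$, then the conclusion of Theorem \ref{thm1} holds with the exponent $\kappa(f^{-1})$.
\end{cor}

There is no universal value of the exponent.

\begin{thm}\label{thm2}
The function $\kappa$, with values in $(0,\infty]$, is $C^2$-continuous on the set of mostly expanding diffeomorphisms. For every nonempty open interval $I\subset(0,\infty)$ there is a nonempty $C^2$-open set of transitive, mostly expanding diffeomorphisms of $\TT^4$ with $\kappa(f)\in I$.
\end{thm}

Thus for any $\gamma>0$ there is an open set of diffeomorphisms for which, with probability tending to one, a random $d$-pseudotrajectory of length $d^{-\gamma}$ is not shadowed even with a fixed small accuracy. The analogue of the conjecture of \cite{HYG} would require $\kappa\ge1$.

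\section{Proof of Theorem \ref{thm1}}

The bundles $E^s,E^c,E^u$ are $\alpha$-H\"older for some $\alpha>0$. We measure vectors in a H\"older norm which satisfies \eqref{ph} and makes the bundles orthogonal, and write $v=v^s+v^c+v^u$. Denote
$$
R=\ep/d,\qquad a_k=a(x_k),\qquad S_n=\sum_{k<n}\log a_k .
$$
Note that $d\to0$ when $R\to\infty$. The letter $C$ denotes constants independent of $d$, $\ep$, the noise and the time; they may change from line to line.

We will show that shadowing breaks down essentially when $S_n$ first drops by $\log R$ and then recovers. This is the mechanism described in \cite{SGY}, \cite{T2}. We will also show that such a drop has probability $R^{-\kappa+o(1)}$ per unit time.

\subsection*{Large deviations of the central derivative}

Let $h^u(\mu)$ be the entropy of $\mu$ along the strong unstable foliation. We use the following known facts \cite{LY}, \cite{HHW}, \cite{HWZ}.

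\begin{stat}\label{st1}
The function $h^u$ is affine and upper semicontinuous. One has $h^u\le\lam^u$, with equality exactly for Gibbs $u$-states. If $\mu$ is ergodic and $\lam^c(\mu)\le0$, then $h^u(\mu)=h(\mu)$. For $r>0$ and real $t$, with $S_n$ computed along true trajectories,
$$
P(t):=\sup_{x\in M}\limsup_{n\to\infty}\frac1n\log\int_{W^u_r(x)}e^{-tS_n}\,d\vol
=\max_\mu\big(h^u(\mu)-\lam^u(\mu)-t\lam^c(\mu)\big),
$$
and the maximum is attained at an ergodic measure.
\end{stat}

Here $W^u_r(x)$ is the ball of radius $r$ in the strong unstable leaf. The last formula is the variational principle of \cite{HWZ} for the potential $-\log|\det Df|_{E^u}|-t\log a$. By bounded distortion, the sums over separated sets used there can be replaced by integrals.

\begin{lem}\label{lem1}
One has $\kappa>0$, and $P(t)<0$ for $0<t<\kappa$. Conversely, if $P(t)<0$ then $t\le\kappa$.
\end{lem}

\begin{proof}
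For ergodic $\mu$ with $\lam^c(\mu)<0$, Statement \ref{st1} gives
\begin{equation}\label{var}
h(\mu)-\lam^u(\mu)+t|\lam^c(\mu)|\le P(t).
\end{equation}
This proves the converse assertion.

Suppose that $P(t_i)\ge0$ for some $t_i\downarrow0$. The maximizing measures satisfy $0\ge h^u-\lam^u\ge t_i\lam^c$. Any limit of these measures is a Gibbs $u$-state with $\lam^c\le0$, which is impossible. Hence $P(t)<0$ for small $t>0$, and $\kappa>0$.

Now let $0<t<\kappa$ and let $\mu$ be an ergodic maximizing measure. If $\lam^c(\mu)>0$, then $P(t)<0$ because $h^u\le\lam^u$. If $\lam^c(\mu)=0$, then $\mu$ is not a Gibbs $u$-state, so again $P(t)<0$. If $\lam^c(\mu)<0$, then $P(t)\le(t-\kappa)|\lam^c(\mu)|<0$.
\end{proof}

An immersed submanifold of dimension $\dim E^u$ is \emph{$u$-admissible} if it is tangent to a narrow cone field around $E^u$ and its tangent spaces are locally $\alpha$-H\"older with a fixed large constant. We define \emph{$cu$-admissible} submanifolds in the same way, using $E^c\oplus E^u$. Balls in submanifolds are taken in the inner metric. The \emph{image at time $k$} of a set is its image under $g_{k-1}\circ\dots\circ g_0$.

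The next statement is standard, see \cite[Section 2]{ABV}. Its proof uses only one-step cone estimates and a $C^2$ bound, so it applies to compositions of the maps $g_k$.

\begin{stat}\label{st2}
If $\alpha$ and $d$ are small, then the maps $g_k$ preserve both classes of admissible submanifolds and expand $u$-admissible ones by at least $\lam^{-1/2}$. If the preimages of a ball in the image at time $k$ of an admissible submanifold shrink exponentially, then the Jacobian of $g_{k-1}\circ\dots\circ g_0$ along the submanifold has bounded distortion over this ball. The bound depends only on the constants of the shrinking.
\end{stat}

Fix $\Gamma\ge3$ with $(\Gamma-1)\lam^{-1/2}\ge\Gamma$, and a small $\rho>0$. A \emph{$u$-disk} is a ball $D$ of radius $\rho$ in a $u$-admissible submanifold which contains the whole concentric ball of radius $\Gamma\rho$. Let $\hat D$ be the concentric ball of radius $2\rho$. Every point of an image of $D$ is the center of a $u$-disk contained in the image of $\hat D$.

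By translating local unstable manifolds in charts, we cover $M$ by finitely many boxes smoothly foliated by $u$-disks. Hence estimates for the volume on $u$-disks imply the same estimates for $\vol$ on $M$.

The following lemma uses the method of iterating disks from \cite{Dol}. It does not need \textbf{N2}.

\begin{lem}\label{lem2}
Let $0<t<\kappa$. If the cone is narrow enough, there are $C,c>0$ such that for all small $d$, every $u$-disk $D$, all $0\le k\le j$ and all $Q\ge1$,
\begin{equation}\label{tail}
\EE\vol\big\{x_0\in D:\ e^{S_k-S_j}>Qe^{-c(j-k)}\big\}\le CQ^{-t}e^{-ct(j-k)} .
\end{equation}
\end{lem}

\begin{proof}
Put $I_n=\sup_D\EE\int_De^{-tS_n}\,d\vol$. Cover the image of $D$ at time $N$ with bounded multiplicity by $u$-disks centered in this image. On the preimage of each of them, both the Jacobian and $e^{-tS_N}$ have bounded distortion. Since the maps $g_k$ are independent,
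\begin{equation}\label{sub}
\EE\int_De^{-tS_n}\,d\vol\le C_*\,I_{n-N}\ \EE\int_{\hat D}e^{-tS_N}\,d\vol,\qquad n\ge N .
\end{equation}
The constant $C_*$ does not depend on $N$ and remains valid if the cone is narrowed.

By Lemma \ref{lem1}, for each $x\in M$ there is $N(x)\ge1$ such that
$$
C_*\int_{W^u_{3\rho}(x)}e^{-tS_{N(x)}}\,d\vol<1/4
$$
along true trajectories. Disks tangent to narrow cones are $C^1$-close to strong unstable disks. So the coefficient of $I_{n-N(x)}$ in \eqref{sub} is less than $1/2$ if $D$ is centered near $x$, the cone is narrow and $d$ is small. By compactness there is $N_0$ such that
$$
I_n\le\tfrac12\max_{1\le N\le N_0}I_{n-N},\qquad n\ge N_0 .
$$
Therefore $I_n\le Ce^{-2ctn}$ for some $c>0$. The same covering at time $k$ gives $\EE\int_De^{t(S_k-S_j)}\,d\vol\le CI_{j-k}$. Now \eqref{tail} follows from Markov's inequality.
\end{proof}

\subsection*{The lower bound}

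Along a $d$-pseudotrajectory we write, for small $v\in T_{x_k}M$,
\begin{equation}\label{chart}
\exp_{x_{k+1}}^{-1}f(\exp_{x_k}v)=e_k+A_kv+\psi_k(v).
\end{equation}
Here $e_k=\exp^{-1}_{x_{k+1}}f(x_k)$, and $A_k$ is a linear map which preserves the splitting, multiplies central vectors by $a_k$ in norm, and satisfies \eqref{ph}. Since the splitting is H\"older, $A_k$ can be chosen within $Cd^\alpha$ of the derivative at $0$ of the left-hand side. Thus
\begin{equation}\label{rest}
|e_k|\le Cd,\qquad |\psi_k(v)|\le C(d^\alpha+|v|)|v| .
\end{equation}

Finite-time shadowing estimates of the usual kind, such as \cite{SY}, require $Q^2d\ll1$, where $Q$ is the amplification of errors. A weighted norm lets us go almost up to $Qd=1$.

\begin{lem}\label{lem3}
For every $c>0$ there are $C,\eta>0$ with the following property. Let $Q\ge2$ and $(Qd+d^\alpha)\log Q\le\eta$. If a $d$-pseudotrajectory satisfies
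\begin{equation}\label{nodrop}
e^{S_k-S_j}\le Qe^{-c(j-k)},\qquad 0\le k\le j\le n,
\end{equation}
then $x_0,\dots,x_n$ is $CQd$-shadowed.
\end{lem}

\begin{proof}
Put $w_k=\sum_{j=k}^ne^{S_k-S_j}$. Then $1\le w_k\le CQ$ and $w_k=1+w_{k+1}/a_k\le Cw_{k+1}$. For a sequence $z_j\in T_{x_j}M$, $1\le j\le n$, let $v=Gz$ be the solution of
$$
v_{k+1}=A_kv_k+z_{k+1},\qquad v_0^s=0,\quad v_n^c=v_n^u=0 .
$$
If $|z_j|\le1$ for all $j$, then $|v_k|\le Cw_k$ by \eqref{ph}.

Suppose now that $|z_j|\le w_j$. Then
$$
|v_k^c|,\,|v_k^u|\le\sum_{j>k}e^{S_k-S_j}w_j=\sum_{i>k}(i-k)e^{S_k-S_i}\le Cw_k\log Q .
$$
For the last inequality, split the sum at $i-k=2c^{-1}\log Q$ and use \eqref{nodrop} on the tail. By \eqref{ph}, the norm of $A_{k-1}\cdots A_j$ on $E^s$ is at most $\lam^{k-j}e^{S_i-S_j}$ for each $i\in[j,k]$. Since
$$
w_j=\sum_{i=j}^{k-1}e^{S_j-S_i}+e^{S_j-S_k}w_k,
$$
we get $|v_k^s|\le\sum_{j\le k}\lam^{k-j}(k-j+w_k)\le Cw_k$.

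Consider the continuous map $v\mapsto Gz$, where $z_{k+1}=e_k+\psi_k(v_k)$, on the set $\{|v_k|\le C'dw_k,\ 0\le k\le n\}$. By \eqref{rest} and the bounds above, the $k$-th term of the image has norm at most
$$
Cdw_k+C(d^\alpha+C'Qd)(\log Q)\,C'dw_k .
$$
If $C'=2C$ and $\eta$ is small, this compact convex set is mapped into itself. By Brouwer's theorem there is a fixed point $v$. By \eqref{chart}, the points $\exp_{x_k}v_k$ form a true trajectory.
\end{proof}

Fix $t\in(0,\kappa)$ and $\gamma\in(0,1)$. Put $Q=R^{1-\gamma}$ and $n=\lceil Q^{t(1-\gamma)}\rceil$. By Lemma \ref{lem2}, condition \eqref{nodrop} fails with probability at most $CnQ^{-t}$, which tends to zero. Since $Qd\le\ep_0R^{-\gamma}$ and $d\le\ep_0/R$, Lemma \ref{lem3} applies for large $R$, and $CQd\le\ep$. Hence
\begin{equation}\label{lower}
\PP\big(T(d,\ep)\ge R^{t(1-\gamma)^2}\big)\to1 .
\end{equation}
This is the lower bound. It proves the theorem if $\kappa=\infty$.

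\subsection*{An obstruction to shadowing}

From now on $\kappa<\infty$. We fix the cone and the constant $c$ given by Lemma \ref{lem2} for $t=\kappa/2$.

Let $\mu$ be an ergodic measure with $\lam^c(\mu)=-\chi<0$ for which the ratio in \eqref{kappa} is at most $\kappa+1$. By \eqref{var},
$$
\chi\ge\chi_0:=|P(\kappa/2)|/(\kappa+1)>0 .
$$
The number $\ep_0$ will be chosen small compared with $\chi_0$ and $c$, independently of $\mu$. Fix $\delta\in(0,\chi_0/8)$ and a large constant $C_0$, and put
$$
b=\left\lceil\frac{\log R}{\chi-4\delta}\right\rceil,\qquad \ell=\lceil C_0\log R\rceil .
$$

Let $\Pi_k:E^c(x_k)\to E^c(x_b)$ be the composition of the maps $A_i$, or of their inverses if $k>b$. Its norm is $e^{S_b-S_k}$. For an integer $L\ge1$ define
$$
\Xi=\sum_{k=b-L}^{b+L-1}\Pi_{k+1}e_k^c .
$$
We consider the following conditions, with constants $C_1,c_1>0$.
\begin{itemize}
\item[\textbf{G1}] $S_j-S_k\le C_1-(\chi-2\delta)(j-k)$ for $0\le k\le j\le b$.
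\item[\textbf{G2}] $S_j-S_k\ge-C_1+c(j-k)$ for $k\in\{b,b+L\}$ and $k\le j\le b+L+\ell$.
\item[\textbf{G3}] $|\Xi|\ge c_1d$.
\end{itemize}
So the center contracts until time $b$ and then expands, and the errors made near time $b$ do not cancel.

\begin{lem}\label{lem4}
Given $C_1$ and $c_1$, there is $L$ such that for large $R$ no $d$-pseudotrajectory $x_{-\ell},\dots,x_{b+L+2\ell}$ satisfying \textbf{G1}--\textbf{G3} is $\ep$-shadowed.
\end{lem}

\begin{proof}
Suppose that the points $\exp_{x_k}v_k$ form a true trajectory with $|v_k|\le C\ep$. Put $q_k=|v_k^c|$. We claim that
\begin{equation}\label{cone}
|v_k|\le C(q_k+d),\qquad 0\le k\le b+L+\ell .
\end{equation}
Assume that $|v_k^u|\ge\max(|v_k^s|,q_k,C'd)$ with $C'$ large. By \eqref{ph}, \eqref{chart} and \eqref{rest}, the same inequality holds at time $k+1$, and $|v^u_{k+1}|\ge\lam^{-1/2}|v_k^u|$. After $\ell$ steps this contradicts the bound $C\ep$, since $C_0$ is large. The same argument backwards in time applies to $v^s_k$. This proves \eqref{cone}.

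The central component of \eqref{chart} now gives
\begin{equation}\label{rec}
q_{k+1}\le a_ke^{\beta_k}q_k+Cd,\qquad q_k\le a_k^{-1}e^{\beta_k}q_{k+1}+Cd,
\end{equation}
where $\beta_k=C(q_k+d^\alpha)$. We choose $\ep_0$ so that $\beta_k\le\min(\chi_0,c)/4$ for small $d$. Below, the constants $C_2,C_3,C_4$ do not depend on $L$.

The first inequality in \eqref{rec} and \textbf{G1} give $q_k\le C_2(\ep e^{-\chi k/2}+d)$ for $0\le k\le b$. So for small $d$ we have $\beta_k\le\delta$ for all these $k$, except a bounded number of initial ones. Applying the same inequality again, we obtain for large $R$
$$
q_{b-L}\le C_3\big(\ep e^{-(\chi-3\delta)(b-L)}+d\big)\le2C_3d .
$$
The second inequality in \eqref{rec} and \textbf{G2} give
$$
q_{b+L}\le C_3\big(\ep e^{-c\ell/2}+d\big)\le2C_3d .
$$

For fixed $L$ it follows that $|v_k|=O(d)$, and hence $|\psi_k(v_k)|=o(d)$, when $|k-b|\le L$. Summing the central components of \eqref{chart} over this interval, we get
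$$
\Xi=\Pi_{b+L}v^c_{b+L}-\Pi_{b-L}v^c_{b-L}+o(d).
$$
By \textbf{G1} and \textbf{G2}, $|\Xi|\le C_4(e^{-cL}+e^{-\chi L/2})d+o(d)$. For large $L$ this contradicts \textbf{G3}.
\end{proof}

\subsection*{The probability of the obstruction}

We use Katok's approximation by horseshoes \cite{Kat}; see \cite{ACW} for this form in any dimension.

\begin{stat}\label{st3}
There is a transitive, locally maximal hyperbolic set $\Lambda$ with topological entropy greater than $h(\mu)-\delta$, such that $|\lam^c(\nu)+\chi|<\delta$ and $|\lam^u(\nu)-\lam^u(\mu)|<\delta$ for every invariant measure $\nu$ on $\Lambda$. If $h(\mu)=0$, the set $\Lambda$ may be a periodic orbit.
\end{stat}

The stable bundle of $\Lambda$ is $E^s\oplus E^c$. Denote
$$
\kappa'=\frac{\lam^u(\mu)-h(\mu)+4\delta}{\chi-4\delta}.
$$
By the choice of $\mu$ and $\delta$ we can make $\kappa'$ arbitrarily close to $\kappa$.

\begin{lem}\label{lem5}
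There are a nonempty open set $U$ and constants $C_1,c_1,c_2>0$ with the following property. For each $L$, all large $R$ and every $u$-disk $D$ centered in $U$,
$$
\EE\vol\{x_0\in D:\ \mbox{\textbf{G1}--\textbf{G3} hold}\}\ge c_2R^{-\kappa'} .
$$
\end{lem}

\begin{proof}
Choose a small $r\in(0,\rho/2)$. Suppose that $d$ is small and a pseudotrajectory stays within $2r$ of an orbit of $\Lambda$ until time $b$. By Statement \ref{st3} and uniform continuity, it satisfies \textbf{G1} for a suitable $C_1$. Also, the Jacobian along a $u$-disk over these $b$ steps is at most $Ce^{(\lam^u(\mu)+2\delta)b}$, because tangent spaces of the images approach $E^u$ up to an error tending to zero with $d$.

Let $U$ be a ball around a point of $\Lambda$, of radius much smaller than $r$. Every nonempty open subset of $\Lambda$ carries the full entropy. So $\Lambda\cap U$ contains a $(b,10r)$-separated set of at least $C^{-1}e^{(h(\mu)-2\delta)b}$ points.

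Fix $g_0,\dots,g_{b-1}$. For each point $y$ of this set, the graph transform along the hyperbolic orbit of $y$ gives a point of $D$ whose pseudotrajectory stays within $r$ of this orbit until time $b$. Take the ball of radius $r$ around its image at time $b$, inside the image of $D$. The preimages of these balls are disjoint and satisfy \textbf{G1}. Their total volume is at least
$$
C^{-1}e^{-(\lam^u(\mu)-h(\mu)+4\delta)b}\ge C^{-1}R^{-\kappa'} .
$$

It remains to show that \textbf{G2} and \textbf{G3} hold with probability at least $1/2$ when $x_b$ is uniformly distributed in one of these balls and $g_b,g_{b+1},\dots$ are random. Bounded distortion then completes the proof.

By Lemma \ref{lem2}, \textbf{G2} fails with probability at most $1/4$ if $C_1$ is large. This choice does not depend on $L$.

For \textbf{G3}, fix $x_b$ and all the maps except $g_b$. Then $\Xi$ is a function of the point $x_{b+1}$, which ranges over the ball of radius $d$ around $f(x_b)$. The terms of $\Xi$ with $k<b$ are constant. For $b<k\le b+L$ the point $x_k$ varies by $O(d)$. By \textbf{N1} and the continuity of $E^c$, the terms with $k>b$ therefore vary by $o(d)$. Up to $o(d)$, the term with $k=b$ is a linear function of $\exp^{-1}_{f(x_b)}x_{b+1}$, with norm bounded away from zero.

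Hence for small $d$ the inequality $|\Xi|<c_1d$ confines $x_{b+1}$ to a slab of width $Cc_1d$, where $C$ does not depend on $L$. By \textbf{N2} this has probability at most $CKc_1$, which is less than $1/4$ for small $c_1$.
\end{proof}

Strong unstable leaves need not be dense, so we need a separate argument to bring pseudotrajectories to $U$. Choose a nonempty open set $U'$ with closure in $U$, and put
$$
X_N=\{x:\ f^j(x)\notin U'\mbox{ for }0\le j\le N\}.
$$

\begin{lem}\label{lem6}
For every $\gamma>0$ there is $N$ such that $\PP(x_k\in X_N)\le\gamma$ for all $k$ and all small $d$.
\end{lem}

\begin{proof}
We use hyperbolic times, as in \cite{ABV}. Call $k$ a \emph{$Q$-time} for $x_0$ if $e^{S_i-S_k}\le Qe^{-c(k-i)}$ for $0\le i\le k$. By \eqref{tail}, a given $k$ fails to be a $Q$-time with probability at most $CQ^{-t}$.

Let the cone around $E^c\oplus E^u$ be narrow, and let $x_0$ lie in a $cu$-admissible submanifold, away from its boundary. There is $\rho_Q>0$ such that at a $Q$-time $k$ the image contains the ball of radius $\rho_Q$ around $x_k$, and $i$ backward steps contract this ball by at least $Qe^{-ci/2}$. This follows by induction on $i$ from \eqref{ph} and the continuity of $a$. By Statement \ref{st2}, distortion over such balls is bounded in terms of $Q$.

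We first show that the closed, forward invariant set $X=\bigcap_NX_N$ has zero volume in every $cu$-admissible disk $\Delta$. In this step we iterate $f$ itself. Suppose that $X'\subset X$ is a compact subset of the interior of $\Delta$ with positive volume. Slice a neighborhood of $X'$ in $\Delta$ into submanifolds which become $u$-admissible after a bounded number of iterations. By Lemma \ref{lem2} there is $Q$ such that each large $k$ is a $Q$-time for at least half of $X'$.

Take a maximal disjoint family of balls of radius $\rho_Q/2$ in $f^k(\Delta)$, centered at the images of such points. The doubled balls cover these images. So the preimages of the balls have total volume bounded below, independently of $k$. They lie in an exponentially small neighborhood of $X'$, so the volume of their part outside $X'$ tends to zero. Thus $X$ has relative volume tending to one in some of the balls.

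Passing to a limit, we find a $cu$-admissible disk contained in $X$. The union of the local strong stable leaves through this disk has nonempty interior. All its points have $\omega$-limit sets disjoint from $U'$. This contradicts transitivity.

The $cu$-admissible disks of radius $\rho_Q$ form a $C^1$-compact family, and the closed sets $X_N$ decrease to $X$. Hence, for fixed $Q$, the relative volume of $X_N$ in these disks is at most some $\theta_N$, where $\theta_N\to0$.

Now choose $Q$ so that each $k$ is a $Q$-time with probability at least $1-\gamma/2$. Cover $M$ by finitely many boxes smoothly foliated by $cu$-admissible disks. Fix the noise and a leaf. Cover the images of the points for which $k$ is a $Q$-time by balls of radius $\rho_Q$ centered at such images, with bounded multiplicity. Bounded distortion gives
$$
\PP(x_k\in X_N)\le\gamma/2+C(Q)\theta_N ,
$$
and it remains to take $N$ large.
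\end{proof}

\subsection*{The upper bound}

Fix $\gamma>0$ and take $N$ from Lemma \ref{lem6}. Take $C_1,c_1$ from Lemma \ref{lem5}.

Suppose that two points of a $u$-admissible submanifold are driven by the same noise and are within inner distance $\rho$ at some time not less than $b+L+2\ell$. Their distance decreases exponentially backwards in time. So their sums $S_j-S_k$ differ by at most a constant $C_5$, and by \textbf{N1} their values of $|\Xi|$ differ by $o(d)$. If one of the points satisfies \textbf{G1}--\textbf{G3}, then the other satisfies them with the constants $C_1+C_5$ and $c_1/2$. We take $L$ from Lemma \ref{lem4} for these weaker constants, and put
$$
\tau=N+b+L+2\ell=O(\log R).
$$

Let $D$ be a $u$-disk from one of the foliated boxes covering $M$. Define random sets
$$
Z_k=\{x_0\in D:\ x_0,\dots,x_k\mbox{ is $\ep$-shadowed}\},\qquad
Z_k'=\{x_0\in Z_k:\ x_k\notin X_N\}.
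$$
Let $Y_k$ be the set of points of $\hat D$ whose image at time $k$ is within inner distance $\rho$ of the image of $Z_k$. These three sets depend only on $g_0,\dots,g_{k-1}$. The sets $Y_k$ decrease with $k$, because $u$-admissible submanifolds are expanded. We claim that
\begin{equation}\label{loss}
\EE\vol(Y_k\setminus Y_{k+\tau})\ge C^{-1}R^{-\kappa'}\,\EE\vol(Z_k'),\qquad k\ge\tau .
\end{equation}

Fix $g_0,\dots,g_{k-1}$. Choose a maximal disjoint family of $u$-disks in the image of $\hat D$ at time $k$, centered in the image of $Z'_k$. Their preimages lie in $Y_k$. By bounded distortion, the total volume of these preimages is at least $C^{-1}\vol(Z'_k)$.

Let $z$ be the center of one of the disks. There is $j\le N$ with $f^j(z)\in U'$. For small $d$, the image of the disk after $j$ further steps contains a $u$-disk centered in $U$. Apply Lemma \ref{lem5} to the latter, counting time from $k+j$. We obtain a subset of the original disk, of expected relative volume at least $C^{-1}R^{-\kappa'}$, on which \textbf{G1}--\textbf{G3} hold. By the choice of $L$ and Lemma \ref{lem4}, no point within distance $\rho$ of this subset at time $k+\tau$ comes from $Z_{k+\tau}$. So the preimage of the subset is disjoint from $Y_{k+\tau}$. Summing over the disks proves \eqref{loss}.

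Sum \eqref{loss} over $k=\tau,2\tau,\dots$ with $k\le n$, and integrate over the disks $D$. The left-hand side is bounded, since the sets $Y_k$ decrease. On the right-hand side, Lemma \ref{lem6} gives
$$
\PP(T\ge k,\ x_k\notin X_N)\ge\PP(T\ge n)-\gamma .
$$
Therefore
$$
\PP\big(T(d,\ep)\ge n\big)\le\gamma+\frac{CR^{\kappa'}}{\lfloor n/\tau\rfloor}.
$$
For $n=\lceil R^{\kappa'+\delta}\rceil$ the last term tends to zero. Since $\gamma$ is arbitrary, $\PP(T\ge R^{\kappa'+\delta})\to0$. The number $\kappa'+\delta$ can be taken arbitrarily close to $\kappa$. Together with \eqref{lower}, this proves Theorem \ref{thm1}. $\square$

\begin{proof}[Proof of Corollary \ref{cor1}]
The point $x_n$ has law $\vol$ and is independent of the noise. So $x_n,\dots,x_0$ is a random pseudotrajectory of $f^{-1}$, driven by the maps $g_k^{-1}$. These maps satisfy \textbf{N1} after $d$ is multiplied by a constant and $K$ is increased. For Borel sets $V,W$ we have
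$$
\int_W\PP(g_k^{-1}(y)\in V)\,d\vol(y)=\int_V\PP(g_k(x)\in W)\,d\vol(x)\le Kd^{-\dim M}\vol(V)\vol(W).
$$
This gives \textbf{N2} for almost every $y$, and then for every $y$ by weak continuity. A sequence is $\ep$-shadowed for $f$ if and only if the reversed sequence is $\ep$-shadowed for $f^{-1}$. It remains to apply Theorem \ref{thm1} to $f^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We first prove continuity. Let $t<\kappa(f)$. Lemma \ref{lem2} uses neither \textbf{N2} nor transitivity. So the estimate $I_n\le Ce^{-2ctn}$ from its proof holds for the constant sequence $g_k=g$, for every $g$ that is $C^2$-close to $f$. The central derivative of $g$ is uniformly close to $a$. Hence $P(t)<0$ for $g$, and $\kappa(g)\ge t$ by Lemma \ref{lem1}.

In the other direction, let $\kappa(f)<\infty$. The set $\Lambda$ of Statement \ref{st3} has a hyperbolic continuation for $g$ near $f$. Its measure of maximal entropy shows that $\kappa(g)\le\kappa'$. Thus $\kappa$ is continuous.

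The examples are skew products of the type introduced by Shub \cite{Shub}. Let $A$ be an automorphism of $\TT^2$ with eigenvalues $\omega>1$ and $\omega^{-1}$. Let $e$ be its expanding eigenvector with first coordinate $1$. For $s\in[0,1]$ put
$$
H_s(y)=Ay-s\,\frac{\omega-\omega^{-1/2}}{2\pi}\,\sin(2\pi y_1)\,e .
$$
This diffeomorphism fixes $0$ and preserves the foliation by lines parallel to $e$. Its derivative along these lines lies in $[\omega^{-1/2},2\omega]$, and equals $\omega^{-1/2}$ for $s=1$, $y=0$. Its derivative transverse to the lines is $\omega^{-1}$.

Let $B$ be a power of $A$ with expanding eigenvalue $\Omega>2\omega$. Given $\delta>0$, choose a horseshoe $\Sigma$ of $B$ which does not contain $0$ and has entropy greater than $\log\Omega-\delta$. It has zero area. Take a smooth function $\varphi:\TT^2\to[0,1]$ equal to $1$ on $\Sigma$, such that $\supp\varphi$ has area less than $1/10$ and does not contain $0$. Define
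$$
F_s(x,y)=\big(Bx,\ H_{s\varphi(x)}(y)\big),\qquad s\in[0,1].
$$
The derivative of $F_s$ is triangular in the eigenbases. Its diagonal entries show that $F_s$ is partially hyperbolic, with $\dim E^s=2$ and with $E^c$ spanned by $(0,e)$.

Every Gibbs $u$-state of $F_s$ projects to Lebesgue measure on the first factor. So its central exponent is at least $(\frac9{10}-\frac1{20})\log\omega>0$, and $F_s$ is mostly expanding.

The map $F_0$ is linear, and $\kappa(F_0)=\infty$. For $F_1$, the measure of maximal entropy on $\Sigma\times\{0\}$ has $\lam^c=-\frac12\log\omega$ and $\lam^u-h<\delta$. Hence $\kappa(F_1)\le2\delta/\log\omega$. If $\delta$ is small, continuity gives $s$ such that $\kappa\in I$ in a neighborhood of $F_s$.

It remains to check that all $g$ near $F_s$ are transitive. Consider the fixed point $q=(0,0)$ of $F_s$. Its unstable manifold is the product of two dense lines, so it is dense in $\TT^4$. Since $\varphi$ vanishes near $0$, the closure of its stable manifold contains $W^s_{\rm loc}(0,B)\times\TT^2$. By invariance, the stable manifold is dense too.

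By Lemma \ref{lem2} and the beginning of the proof of Lemma \ref{lem6}, there is $r>0$ with the following property for all $g$ near $F_s$: every nonempty open set $V$ has a forward iterate containing a $cu$-admissible disk of radius $r$. Indeed, some iterate of $V$ contains a $u$-disk in the interior of a $cu$-admissible submanifold. For a uniform $Q$, this $u$-disk contains points with arbitrarily large $Q$-times.

Compact pieces of invariant manifolds depend continuously on $g$. Let $q_g$ be the continuation of $q$. For $g$ near $F_s$, the manifold $W^s(q_g)$ crosses every $cu$-admissible disk of radius $r$, and $W^u(q_g)$ crosses every strong stable disk of radius $1$. By the inclination lemma, forward iterates of $V$ accumulate in the $C^1$ topology on every compact piece of $W^u(q_g)$. Some backward iterate of any other nonempty open set $W$ contains a strong stable disk of radius $1$. So a forward iterate of $V$ meets $W$. $\square$

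\begin{rem}
If the sums $S_n$ were Gaussian with mean $mn$ and variance $\sigma^2n$, the exponential moments defining $P$ would give $P(t)=-mt+\sigma^2t^2/2$. Its positive zero is the exponent $2m/\sigma^2$ of \cite{SGY}. By Lemma \ref{lem1} and the continuity of $P$, the true exponent, when finite, is the positive zero of the full pressure function. Thus the formula of \cite{SGY} is a quadratic approximation to \eqref{kappa}.
\end{rem}

\begin{rem}
Our arguments do not cover central bundles of higher dimension, zero central exponent, or dissipative diffeomorphisms whose center is typically contracting. They also do not decide the original conjecture of \cite{HYG} for maps of the plane, where the obstruction comes from tangencies.
\end{rem}

\end{document}
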